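\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{paralist,url}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\soc}{\operatorname{soc}}

\begin{document}

\title{On the nodes of non-factorial complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
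\maketitle

\begin{abstract}
Let $X\subset\PP^{c+3}$ be a nodal complete intersection threefold with equations of degrees $d_1\le\dots\le d_c$, and assume that the first $c-1$ equations define a fourfold with isolated singularities. If $X$ has no nodes, its coordinate ring is factorial by a theorem of Grothendieck. We determine how many nodes it takes for factoriality to fail:
\begin{compactenum}[(1)]
\item A non-factorial $X$ has at least $\sum_{i\le j}(d_i-1)(d_j-1)$ nodes, except for intersections of at most four quadrics, where the minimum is $2^{c-1}$.\\
(This proves a conjecture of Cynk and Rams. The bounds are sharp.)
\item If $c\ge3$ and $d_c\ge4$, the minimum is attained only when $X$ contains a plane.
\end{compactenum}
The proof combines Gorenstein duality with a regularity bound, as does the argument by which Benedetti and Varbaro quantified Hartshorne's connectedness theorem.
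\end{abstract}

\section{Introduction}

Let $X=V(f_1,\dots,f_c)\subset\PP^{c+3}$ be a complex complete intersection threefold, where $f_i$ has degree $d_i$ and $2\le d_1\le\dots\le d_c$. We call $X$ \textbf{nodal} if its only singularities are ordinary double points, and we write $\nu(X)$ for their number. We call $X$ \textbf{factorial} if all its Weil divisors are Cartier. By the Grothendieck--Lefschetz theorem, this means that its coordinate ring has unique factorization.

A nodal threefold can fail to be factorial. For instance, a general $X$ containing a plane is nodal, the plane is not Cartier, and the number of nodes is
\[N=\sum_{1\le i\le j\le c}(d_i-1)(d_j-1).\]
Some singular points are unavoidable in any such example:

\begin{theorem}[Grothendieck \cite{SGA2}]
A complete intersection of dimension at least $3$ which is smooth in codimension $3$ has a factorial coordinate ring.
\end{theorem}

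\begin{problem}
Find the least number of nodes on a non-factorial complete intersection threefold of given multidegree.
\end{problem}

For hypersurfaces the answer is $N=(d_1-1)^2$, by a theorem of Cheltsov \cite{Ch}. In higher codimension one has to discard threefolds that merely inherit their extra divisors from a non-factorial fourfold, see Example \ref{ex:induced}. This led to the following statement.

\begin{conjecture}[Cynk--Rams \cite{CR}]\label{conj}
Let $X$ be nodal and not factorial. Assume that $V(f_1,\dots,f_i)$ is smooth in codimension $3$ for all $i<c$. Then $\nu(X)\ge N$, unless $X$ is an intersection of at most four quadrics.
\end{conjecture}

Cynk and Rams proved this when the non-Cartier divisor is a smooth complete intersection surface. For $c=2$, a weaker bound had been found by Kosta \cite{Ko}. The strongest result we know of is due to Kloosterman \cite{Kl2}. Under a slightly different non-degeneracy condition, he obtained the bound when $c=2$ and when $d_c>d_1+\dots+d_{c-1}$. This leaves open, among many others, all cases with $c\ge3$ and equal degrees. Here we prove the conjecture for every multidegree.

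\begin{mthm}[Theorem \ref{thm:main}]
Let $X$ be nodal and not factorial, and let $V(f_1,\dots,f_{c-1})$ have isolated singularities. If $X$ is an intersection of $c\le4$ quadrics, then $\nu(X)\ge2^{c-1}$. In all other cases $\nu(X)\ge N$. If $\nu(X)=N$, $c\ge3$ and $d_c\ge4$, then $X$ contains a plane.
\end{mthm}

A few comments on the statement:
\begin{compactenum}[(1)]
\item Both bounds are attained (Examples \ref{ex:plane} and \ref{ex:quadrics}).
\item The assumption on $V(f_1,\dots,f_{c-1})$ is needed in general (Example \ref{ex:induced}). It can be dropped if the degrees are equal (Corollary \ref{cor:equal}).
\item The last assertion requires some restriction on the multidegree (Example \ref{ex:cubics}).
\end{compactenum}

\medskip
There is an analogous result for curves. Benedetti and Varbaro \cite{BV} showed that a Gorenstein subspace arrangement of regularity $r$ has an $r$-connected dual graph. Thus, to disconnect a nodal complete intersection of lines, one must separate at least $\sum_i(d_i-1)$ nodes. Their argument has two steps. First, \textbf{Gorenstein duality} turns the failure of connectedness into a nonzero class of high degree on the part that was removed. Second, a bound of the form \textbf{regularity $\le$ size} shows that this part is large.

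We apply two similar steps one degree at a time. A non-Cartier divisor produces an Artinian algebra $A$ of length at most $\nu(X)$, and duality identifies each graded piece of $A$ with a graded piece of a module $M$. In place of the Derksen--Sidman theorem used in \cite{BV}, the Eagon--Northcott complex bounds the regularity in terms of the size of that piece (Proposition \ref{prop:first}). Applied to all principal ideals of $A$, the same bound shows that either the relevant nodes are coplanar, or the Hilbert function of $A$ starts out growing twice as fast as in the planar case (Proposition \ref{prop:dichotomy}). A vanishing theorem controls the role of the equations of low degree (Proposition \ref{prop:support}).

Passing from the nodes to an Artinian algebra and estimating its Hilbert function is Kloosterman's method \cite{Kl1,Kl2}. It has its roots in the explicit Noether--Lefschetz theorem, and the simplest case of Proposition \ref{prop:first} is essentially the bound of Green \cite{Gr1} and Kim \cite{Kim}.

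\medskip
Section \ref{sec:back} collects the tools and constructs $A$. Section \ref{sec:dual} studies its Hilbert function, Section \ref{sec:count} adds up the estimates, and Section \ref{sec:ex} contains the examples.

\section{Background}\label{sec:back}

\subsection{Commutative algebra: Regularity and growth}

In this subsection $S$ is a standard graded polynomial ring over $\CC$ in $n+1\ge2$ variables, and $I_p$ is the ideal of a point $p\in\PP^n$. For a matrix $\varphi$ with $\gamma$ rows, $I_\gamma(\varphi)$ is the ideal of its $\gamma\times\gamma$ minors. Our regularity bound is a standard use of the Eagon--Northcott complex, as in \cite{GLP}.

\begin{lemma}\label{lem:EN}
Let $\varphi$ be a matrix of linear forms with $\gamma\ge1$ rows, and let $g_1,\dots,g_z$ be forms of degrees $a_1+1,\dots,a_z+1\ge1$. If $I=I_\gamma(\varphi)+(g_1,\dots,g_z)$ has no zeros in $\PP^n$, then $I$ contains all forms of degree $\gamma+\sum a_i$.
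\end{lemma}

\begin{proof}
Let $C_\bullet$ be the tensor product of the Eagon--Northcott complex of $\varphi$ with the Koszul complex of the $g_i$. Then $H_0(C_\bullet)=S/I$, and $C_j$ is generated in degrees at most $j+\gamma-1+\sum a_i$. At each point of $\PP^n$ one of the two factors is split exact, so the associated complex of sheaves is exact. Splitting it into short exact sequences shows that $(S/I)_k$ is a subquotient of $H^n(\widetilde C_{n+1}(k))$. This vanishes for $k\ge\gamma+\sum a_i$.
\end{proof}

We say that $p$ is a \emph{base point in degree $t$} of a graded module $Q$ if $(Q/I_pQ)_t\neq0$.

\begin{lemma}\label{lem:fitting}
Let $Q$ be finitely generated in degrees $\le t$, and let $\gamma=\dim Q_t\ge1$. There is a matrix $\varphi$ of linear forms with $\gamma$ rows such that $I_\gamma(\varphi)$ annihilates $Q_{\ge t}$, and every zero of $I_\gamma(\varphi)$ is a base point of $Q$ in degree $t+1$.
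\end{lemma}

\begin{proof}
Let the columns of $\varphi$ span the kernel of $S_1\otimes Q_t\to Q_{t+1}$. By Cramer's rule $I_\gamma(\varphi)$ annihilates the cokernel of $\varphi$, which surjects onto $Q_{\ge t}$. If $p$ is a zero of $I_\gamma(\varphi)$, some nonzero functional $\psi$ on $Q_t$ kills the columns of $\varphi(p)$. Then $\ell q\mapsto\ell(p)\psi(q)$ is a well-defined nonzero functional on $(Q/I_pQ)_{t+1}$.
\end{proof}

\begin{lemma}\label{lem:growth}
\begin{compactenum}[\rm(a)]
\item If $A$ is a graded quotient of $S$, $k\ge1$ and $\dim A_k\le2k$, then $\dim(A/xA)_k\le1$ for a general linear form $x$.
\item If $Q$ is generated in degrees $<t$ and $\dim Q_t\le1$, then $\dim Q_{t+1}\le1$. If in addition $Q=S/I$ and $Q_{t+1}\ne0$, then the forms in $I_t$ have a common zero.
\end{compactenum}
\end{lemma}

\begin{proof}
Item (a) is a special case of Green's hyperplane restriction theorem \cite{Gr2}. For (b), let $\ell q$ span $Q_t$, with $\ell\in S_1$. Then $Q_{t+1}=\ell S_1q\subset\ell Q_t$. If $Q_{t+1}\neq0$, then $\ell$ is injective on $Q_t$, and the linear forms killing $Q_t$ are those of some $I_p$. Hence $(I_pQ)_t=0$. For $Q=S/I$ this gives $I_t=(I_p)_t$.
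\end{proof}

We also need a variant of Laffey's theorem on commutators of rank one \cite{La}. The usual proof applies.

\begin{lemma}\label{lem:laffey}
Consider a family of endomorphisms of a nonzero finite-dimensional complex vector space. If all their commutators vanish on a fixed subspace $U$ of codimension at most $1$, then they have a common eigenvector.
\end{lemma}

\begin{proof}
We may assume that some member $T$ is not scalar. Let $B=T-\alpha$, where $\alpha$ is an eigenvalue of $T$. If $\ker B\subset U$, then $\ker B$ is invariant under the family. Otherwise the image of $B$ equals $B(U)$, so it is invariant. In both cases we restrict to a proper nonzero invariant subspace and use induction.
\end{proof}

\subsection{Algebraic geometry: Relations among singular points}

Let $X=V(f_1,\dots,f_c)\subset\PP^{c+3}$ be any complete intersection threefold with isolated singularities. In this subsection the degrees $d_i\ge1$ need not be ordered. Set $\kappa=\sum d_i-c-4$, so that $\omega_X=\OO_X(\kappa)$, and fix a coordinate vector for each singular point. A \emph{relation of degree $t$} is a nonzero function $y=(y_1,\dots,y_c)\colon\Sing X\to\CC^c$ such that
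\begin{align}
\textstyle\sum_i y_i(p)\,\nabla f_i(p)&=0 &&\text{for all } p\in\Sing X,\label{eq:R1}\\
\textstyle\sum_p y_i(p)\,g(p)&=0 &&\text{for all $i$ and all forms $g$ of degree } t+d_i.\label{eq:R2}
\end{align}

Suppose $\Sigma\subset\Sing X$ consists of hypersurface singularities. At such a point the module $T^1_p=\mathcal{E}xt^1(\Omega_X,\OO_X)_p$ is cyclic, and its fibre is the cokernel of the Jacobian matrix. Let $\mathcal N=\bigoplus\OO_X(d_i)$. The relations of degree $\kappa+k$ supported on $\Sigma$ are the nonzero functionals on the cokernel of the composition
\[H^0(\mathcal N\otimes\omega_X(k))\longrightarrow\Ext^1(\Omega_X,\omega_X(k))\longrightarrow\bigoplus_{p\in\Sigma}T^1_p\otimes\CC(p).\]
The first arrow is onto, by the conormal and Euler sequences. By Serre duality and local duality, these relations correspond to the nonzero elements in the kernel of
\begin{equation}\label{eq:socle}
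\bigoplus_{p\in\Sigma}\soc H^2_p(\Omega_X(-k))\longrightarrow H^2(X,\Omega_X(-k)).
\end{equation}
Each socle is one-dimensional, and at a node it is the whole module. The next fact is well known, cf.\ \cite{Fr,Cy,Kl2}.

\begin{proposition}\label{prop:exists}
If $X$ is nodal and not factorial, it has a relation of degree $\kappa$.
\end{proposition}

\begin{proof}
Let $D$ be a Weil divisor that is not Cartier at the node $p$. Its Chern class in $H^1(X\setminus\Sing X,\Omega_X)$ maps to the kernel of \eqref{eq:socle}, for $k=0$ and $\Sigma=\Sing X$. We check that the component at $p$ is nonzero. Let $\widehat B$ be a small resolution of a small Stein neighbourhood $B$ of $p$, with exceptional curve $C$. The strict transform of $D$ has nonzero degree on $C$, so its class in $H^1(\widehat B,\Omega_{\widehat B})$ is nonzero. Since $C$ has codimension $2$, this group injects into $H^1(B\setminus p,\Omega_X)=H^2_p(\Omega_X)$.
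\end{proof}

No relation has higher degree. For nodal hypersurfaces this is known, cf.\ \cite{DS}. We need it for slightly worse singularities.

\begin{proposition}\label{prop:vanishing}
If $\Sigma$ consists of rational hypersurface singularities, then $X$ has no relation of degree $>\kappa$ supported on $\Sigma$.
\end{proposition}

\begin{proof}
Let $\pi\colon\widehat X\to X$ be a resolution that is an isomorphism over the smooth locus, such that $\Delta=\pi^{-1}(\Sing X)_{\rm red}$ is a simple normal crossing divisor. Put $\mathcal G=\Omega^1_{\widehat X}(\log\Delta)$. The sheaf $\Omega_X$ has projective dimension at most $1$, hence depth at least $2$ at closed points. Therefore $\pi_*\mathcal G=\Omega_X$.

We claim that $(R^1\pi_*\mathcal G)_p\neq0$ for $p\in\Sigma$. At an isolated rational threefold singularity $R^2\pi_*\mathcal G$ vanishes \cite{MOP}. If the claim failed, we would thus have $R\pi_*\OO_{\widehat X}=\OO_X$ and $R\pi_*\mathcal G=\Omega_X$ near $p$. In other words, the singularity would be $1$-rational. A $1$-rational hypersurface singularity has minimal exponent $>2$ \cite[Appendix]{FL}. But a singular point of a hypersurface in $\CC^4$ has minimal exponent $\le2$ \cite{MP}. This proves the claim.

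Let $k\ge1$. Steenbrink's vanishing theorem \cite{St} states that
\[H^j\bigl(\widehat X,\Omega^i_{\widehat X}(\log\Delta)(-\Delta)\otimes\pi^*\OO(k)\bigr)=0\qquad\text{for } i+j>3.\]
Taking $i=j=2$ and dualizing, we get $H^1(\mathcal G\otimes\pi^*\OO(-k))=0$. So the Leray differential $H^0(R^1\pi_*\mathcal G(-k))\to H^2(X,\Omega_X(-k))$ is injective. As $R^1\pi_*\mathcal G$ has finite support, this differential factors through $\OO_{X,p}$-linear maps $(R^1\pi_*\mathcal G(-k))_p\to H^2_p(\Omega_X(-k))$. For $p\in\Sigma$ the image is a nonzero submodule, so it contains the one-dimensional socle. Hence \eqref{eq:socle} is injective.
\end{proof}

\subsection{Reduction to Artinian algebras}\label{sec:artinian}

From here to the end of Section \ref{sec:count}, $X$ satisfies the hypotheses of the Main Theorem. In view of \cite{Ch} we assume $c\ge2$. We set
\[e_i=d_i-1,\qquad e=e_c,\qquad e'=e_{c-1},\qquad E=\sum_{i=1}^ce_i,\qquad F=\sum_{i=1}^{c-2}e_i,\qquad s=E-3=\kappa+1.\]
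With this notation,
\begin{equation}\label{eq:N}
N=\frac12\Bigl(E^2+\sum_ie_i^2\Bigr)=\binom{E+1}2+\sum_i\binom{e_i}2.
\end{equation}
By Proposition \ref{prop:exists} there is a relation $y$ of degree $\kappa$. We choose one whose support $\Sigma$ is minimal. Then every relation of degree $\kappa$ supported on $\Sigma$ is a multiple of $y$. Put
\[\mathcal I=\{i: y_i\ne0\},\qquad m=\max_{i\in\mathcal I}e_i.\]
If $e\ge2$, we change basis among the equations of degree $2$ so that the nonzero functions $y_i$ with $d_i=2$ are linearly independent. This does not affect the hypotheses.

Let $H=\{x_0=0\}$ be a general hyperplane, with coordinate ring $S$. Both $Y=X\cap H$ and $W=V(f_1,\dots,f_{c-1})\cap H$ are smooth. We keep the name $f_i$ for the image of $f_i$ in $S$. Let $G=\bigoplus_iS(d_i)$, with basis vectors $\epsilon_i$ of degree $-d_i$. By \eqref{eq:R2}, the formula
\[\lambda\Bigl(\sum_ig_i\epsilon_i\Bigr)=\sum_{p\in\Sigma}\sum_i\frac{y_i(p)\,g_i(p)}{x_0(p)}\]
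does not depend on how the $g_i$ are lifted to $S[x_0]$, so it defines a functional on $G_s$. Dividing by the two kernels of the pairing $(g,v)\mapsto\lambda(gv)$, we obtain a graded algebra $A=S/J$, a graded quotient $M$ of $G$, and perfect pairings
\begin{equation}\label{eq:pairing}
A_k\times M_{s-k}\longrightarrow\CC.
\end{equation}
Thus $J$ is the annihilator of $M$, and the trivial extension of $A$ by $M$ is Artinian Gorenstein. By \eqref{eq:R1} and because $\Sigma\subset X$, the following equations hold in $M$, for all $i$, $l$ and all variables $x_j$ of $S$:
\begin{equation}\label{eq:rel}
\sum_i\frac{\partial f_i}{\partial x_j}\,\epsilon_i=0,\qquad f_l\,\epsilon_i=0.
\end{equation}
We write $h_k=\dim A_k$.

\begin{lemma}\label{lem:reduction}
\begin{compactenum}[\rm(a)]
\item $\nu(X)\ge\sum_kh_k$. If $m=1<e$, then also $\nu(X)\ge|\mathcal I|+\sum_{k\le E-2}h_k$.
\item $h_{E+m-2}\neq0$.
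\item The zero locus of $J_1$ is the intersection of $H$ with the linear span of $\Sigma$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) Let $\widetilde M_t\subset\CC^\Sigma$ be spanned by the functions $y_ig$ with $\deg g=t+d_i$. Then $\widetilde M=\bigoplus_t\widetilde M_t$ is a graded $S[x_0]$-module on which $x_0$ is injective, and $\widetilde M_t=\CC^\Sigma$ for large $t$. So $\widetilde M/x_0\widetilde M$ has length $|\Sigma|$, and it surjects onto $M$. If $m=1<e$, its piece of degree $-2=s-(E-1)$ has dimension $|\mathcal I|$.

(b) Let $i\in\mathcal I$, and let $g$ be a form of degree $s+d_i$ with no zeros on $\Sigma$. As a rational function of the linear form $x_0$, the sum $\sum_py_i(p)g(p)/x_0(p)$ has a pole. So it is nonzero for general $x_0$, and $h_{s+d_i}\ne0$.

(c) A linear form $\ell$ lies in $J$ exactly when $(\ell/x_0)\,y$ satisfies \eqref{eq:R2} for $t=\kappa$. By minimality, this means that $\ell/x_0$ is constant on $\Sigma$.
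\end{proof}

\section{Gorenstein duality and Hilbert functions}\label{sec:dual}

We first show that a relation cannot involve only a few equations of low degree.

\begin{proposition}\label{prop:support}
If $c\notin\mathcal I$, then $\sum_{i\in\mathcal I}e_i\ge e+1$. In particular, this inequality holds if $m<e$.
\end{proposition}

\begin{proof}
Let $V=V(f_1,\dots,f_{c-1})$. The maximal minors of the Jacobian matrix of $(f_i)_{i\in\mathcal I}$ have degree $D=\sum_{i\in\mathcal I}e_i$. They vanish on $\Sigma$ by \eqref{eq:R1}, and they have no common zero on the smooth locus of $V$. Let $g$ be a general linear combination of them. By Bertini's theorem, $X'=V\cap V(g)$ is a complete intersection threefold with isolated singularities.

Let $p\in\Sigma$ and choose $j$ with $y_j(p)\neq0$. Since $p$ is a node of $X$, the $f_i$ with $i\ne j$ have independent differentials at $p$. So $Z=V(f_i: i\ne j,c)$ is a smooth fivefold near $p$, in which $V$ has a local equation $\phi$ with Hessian of rank at least $4$. On $Z$, the ideal generated by $\phi$ and the minors contains the partial derivatives of $\phi$. Hence $g|_Z$ has nonzero differential at $p$. It follows that $(X',p)$ is an isolated hypersurface singularity with Hessian of rank at least $2$. It is therefore of type $cA$, and in particular rational \cite{Re}.

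As $y_c=0$, the function $y$ is also a relation of degree $\kappa$ on $X'$. We have $\omega_{X'}=\OO(\kappa-d_c+D)$, so Proposition \ref{prop:vanishing} gives $D\ge d_c$.
\end{proof}

To use Lemmas \ref{lem:EN} and \ref{lem:fitting}, we must locate the base points.

\begin{lemma}\label{lem:base}
Let $Q$ be a graded quotient of $G$ in which \eqref{eq:rel} holds, let $u\ge0$, and let $p$ be a base point of $Q$ in degree $u-1$. Then $f_l(p)=0$ whenever $e_l<e_1+u$, and $p\notin W$.
\end{lemma}

\begin{proof}
A nonzero functional on $(Q/I_pQ)_{u-1}$ has the form $\sum g_i\epsilon_i\mapsto\sum v_ig_i(p)$, with $0\ne v\in\CC^c$. The Jacobian equations in \eqref{eq:rel} have degree $-1$, so $\sum v_i\nabla f_i(p)=0$. If $e_l<e_1+u$, every $f_l\epsilon_i$ has degree at most $u-1$, so $f_l(p)=0$.

Suppose $p\in W$. Since $W$ is smooth, $v_c\ne0$. Euler's formula gives $\sum v_id_if_i(p)=0$, whence $f_c(p)=0$. So $p$ is a singular point of $Y$, a contradiction.
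\end{proof}

\begin{corollary}\label{cor:nopoint}
If $k\le E-2$ and $p\in Y$, no nonzero $g\in A_k$ is annihilated by $I_p$.
\end{corollary}

\begin{proof}
By \eqref{eq:pairing}, $p$ would be a base point of $M$ in degree $s-k\ge-1$.
\end{proof}

Now we put duality and regularity together. Set
\[b=E-2-(e'-e_1)=e+F+e_1-2,\qquad \Lambda_u=\{l<c: e_l\ge e_1+u\}.\]

\begin{proposition}\label{prop:first}
\begin{compactenum}[\rm(a)]
\item For $0\le u\le E-1$,
\[h_{E-1-u}\ \ge\ \min\Bigl\{E-u,\ \ E+m-1-\sum_{l\in\Lambda_u}e_l\Bigr\}.\]
In particular, $h_{E-1}\ge\min\{E,\,e+m-1\}$.
\item If $g\in A$ is homogeneous and nonzero, and $k+\deg g\le b$, then $\dim gA_k\ge k+1$.
\item $\sum_{k\ge E}h_k\ge\binom m2$.
\end{compactenum}
\end{proposition}

\begin{proof}
(a) Put $k=E-1-u$ and $t=s-k=u-2$. By \eqref{eq:pairing}, $\gamma=h_k$ is the dimension of $M_t$, and it is positive by Lemma \ref{lem:reduction}(b). Suppose $\gamma\le k$. Since $M$ is generated in degrees $\le-2$, Lemma \ref{lem:fitting} gives a matrix $\varphi$ whose maximal minors annihilate $M_{\ge t}$. These minors have degree $\gamma$, and $s-\gamma\ge t$. So they lie in $J$, again by \eqref{eq:pairing}.

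By Lemma \ref{lem:base}, the ideal $I_\gamma(\varphi)+(f_l:l\in\Lambda_u)\subset J$ has no zeros. By Lemma \ref{lem:EN}, $A$ vanishes in degree $\gamma+\sum_{l\in\Lambda_u}e_l$. By Lemma \ref{lem:reduction}(b), this degree is at least $E+m-1$.

(b) Let $s'=s-\deg g$. The nonzero functional $v\mapsto\lambda(gv)$ on $G_{s'}$ pairs $A'=A/(0:g)$ perfectly with a quotient $M'$ of $M$. Put $t=s'-k$ and $u=t+2$. The assumption says that $u>e'-e_1$, so $\Lambda_u$ is empty. Moreover $\gamma=\dim M'_t=\dim gA_k$ is positive, because $M'_t$ generates $M'_{s'}\neq0$. If $\gamma\le k$, the argument of (a) gives $A'_\gamma=0$. Then $A'_k=0$, a contradiction.

(c) By \eqref{eq:rel}, $J$ contains the $f_l$ and the maximal minors of their Jacobian matrix. These forms have degree $\le E$ and no common zero. So $A$ has no base points in degree $\ge E$. For $E\le k\le E+m-2$, Lemmas \ref{lem:EN} and \ref{lem:fitting} applied to $Q=A$ give $A_{k+h_k}=0$. Hence $h_k\ge E+m-1-k$, and we sum over $k$.
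\end{proof}

When $\Sigma$ is not contained in a plane, item (b) forces much faster growth. Let $x\in S$ be a general linear form, let $z_k$ be the dimension of the kernel of $x\colon A_k\to A_{k+1}$, and let $k_0$ be the least $k\ge1$ with $h_k\le2k$.

\begin{lemma}\label{lem:second}
Assume $h_1\ge3$ and $k_0\le b$.
\begin{compactenum}[\rm(a)]
\item The forms in $J_{k_0}$ have finitely many common zeros, and $z_k=h_k-h_{k+1}$ for all $k\ge k_0$.
\item If $k_0<b$, then $z_{k_0}\ge1$.
\item If $z_j\ge1$ for some $j<b$, then $z_k\ge2$ for $j<k\le E-2$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) Suppose that $J_{k_0}$ vanishes on an irreducible curve $L$. A curve of degree $\ge2$ imposes at least $2k_0+1$ conditions on forms of degree $k_0$, so $L$ is a line. As $h_1\ge3$, some linear form $\ell$ vanishes on $L$ and is nonzero in $A$. Restriction to $L$ kills $\ell A_{k_0-1}$. So Proposition \ref{prop:first}(b) gives
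\[h_{k_0}\ge(k_0+1)+\dim\ell A_{k_0-1}\ge2k_0+1,\]
a contradiction. Thus the zero locus of $J_{k_0}$ is finite, and it misses the hyperplane $x=0$. By Lemma \ref{lem:growth},
\[\dim(A/xA)_{k_0}\le1\qquad\text{and}\qquad(A/xA)_{k_0+1}=0.\]
So $x\colon A_k\to A_{k+1}$ is onto for $k\ge k_0$.

(b) If $z_{k_0}=0$, then $x\colon A_{k_0}\to A_{k_0+1}$ is bijective, and each linear form $\ell$ defines an endomorphism $T_\ell=x^{-1}\ell$ of $A_{k_0}$. For $g\in A_{k_0-1}$ we have $T_\ell T_{\ell'}(xg)=x^{-1}(\ell\ell'g)$. So all commutators vanish on $xA_{k_0-1}$, which has codimension at most $1$. Lemma \ref{lem:laffey} provides a common eigenvector $g\in A_{k_0}$. Then $gA_1$ is spanned by $xg$, contrary to Proposition \ref{prop:first}(b).

(c) The kernel of $x$ is an ideal, so $z_{j+1}\ge2$ by Proposition \ref{prop:first}(b). By duality $z_k=\dim(M/xM)_{s-k}$. If $k\le E-2$, then $M$ is generated in degrees $<s-k$. So by Lemma \ref{lem:growth}(b), $z_k\le1$ would imply $z_i\le1$ for all $i\le k$.
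\end{proof}

\begin{proposition}\label{prop:dichotomy}
If $h_1\ge3$, at least one of the following holds.
\begin{compactenum}[\rm(A)]
\item $h_k\ge2k+1$ for $k<b$, and $h_b\ge2b+1-\varepsilon$ for some $\varepsilon\in\{0,1,2\}$. If $\varepsilon>0$, then $k_0=b$ and $z_{b-1}=0$.
\item $k_0\le b$, \ $h_{k_0}-h_{k_0+1}\ge1$, and $h_k-h_{k+1}\ge2$ for $k_0<k\le E-2$.
\end{compactenum}
\end{proposition}

\begin{proof}
If $k_0>b$, then (A) holds with $\varepsilon=0$. If $k_0=b$ and $z_{b-1}=0$, then $h_b\ge h_{b-1}\ge2b-1$, and (A) holds again. In the remaining cases Lemma \ref{lem:second} gives (B).
\end{proof}

\section{Counting the nodes}\label{sec:count}

In this section we describe multidegrees by the vector $(e_1,\dots,e_c)$. One family can be dealt with at once.

\begin{lemma}\label{lem:1e}
For the vector $(1,e)$ with $e\ge2$, we have $\nu(X)\ge N$.
\end{lemma}

\begin{proof}
Here $m=e$ by Proposition \ref{prop:support}. Proposition \ref{prop:first} gives $h_k\ge k+1$ for $k\le E-1$ and $\sum_{k\ge E}h_k\ge\binom e2$. Now use \eqref{eq:N}.
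\end{proof}

\subsection{Coplanar nodes}

\begin{proposition}\label{prop:planar}
Assume that $h_1\le2$ and that the vector is neither $(1,1,1)$ nor of the form $(1,e)$. Then $X$ contains a plane and $\nu(X)\ge N$.
\end{proposition}

\begin{proof}
We claim that $J_1$ defines a line $L\subset Y$. Since the $f_i$ lie in $J$ and have degree $\le e+1$, this is clear if $h_k\ge k+1$ for some $k\ge e+1$. If $F+e_1\ge3$, we can take $k=b$.

Otherwise the vector is $(2,e)$ or $(1,e',e)$, and $m=e$ by Proposition \ref{prop:support}. For $(1,e',e)$ with $e'\ge2$, Proposition \ref{prop:first}(a) allows $k=E-2$. For $(2,e)$ and $(1,1,e)$ with $e\ge3$, it allows $k=E-1$.

We are left with $(2,2)$ and $(1,1,2)$, where $E=4$. Here $h_2\ge3$ and $h_3\ge3$, so $J_1$ defines a line $L$, and we may assume $h_3=3$. On $L$, the ideal $J$ contains no quadric and, up to scalars, exactly one cubic $g$. So every $f_i|_L$ is a multiple of $g$, and a zero $p$ of $g$ lies on $Y$. Dividing $g$ by the equation of $p$, we obtain a nonzero element of $A_2$ annihilated by $I_p$. This contradicts Corollary \ref{cor:nopoint}, and the claim is proved.

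By Lemma \ref{lem:reduction}(c), $\Sigma$ spans a plane whose general line lies on $X$. So the plane lies on $X$.

Let $S_L=S/(J_1)$. On $L$, the derivatives of the $f_i$ in the two directions along $L$ vanish. The other $c+1$ derivatives form a matrix of rank $c$ at every point of $L$, because $Y$ is smooth. The cokernel $Q$ of this matrix therefore has finite length and a resolution
\[0\longrightarrow S_L(1-E)\longrightarrow S_L(1)^{c+1}\longrightarrow\bigoplus_iS_L(d_i)\longrightarrow Q\longrightarrow0.\]
So the socle of $Q$ is one-dimensional and lies in degree $E-3=s$. Since $M$ is a quotient of $Q$ with $M_s\neq0$, we get $M=Q$. The length of $Q$ is $\frac12\bigl((E-1)^2-(c+1)+\sum d_i^2\bigr)=N$.
\end{proof}

\subsection{Non-coplanar nodes}

\begin{proposition}\label{prop:nonplanar}
Assume that $h_1\ge3$ and that $X$ is not an intersection of at most four quadrics. Then $\nu(X)\ge N$. If $c\ge3$ and $e\ge3$, then $\nu(X)>N$.
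\end{proposition}

\begin{proof}
By Lemma \ref{lem:1e}, we may exclude the vectors $(1,e)$. We write $\nu=\nu(X)$ and $\delta=e-m$, and we use Lemma \ref{lem:reduction}(a) throughout.

\medskip\noindent\emph{Step 1: The case $m=e'=1$.}
Here $b=E-2$ and $h_b\ge b+1$. In both cases of Proposition \ref{prop:dichotomy}, we have $h_k\ge k+1+\min\{k,2(b-k)\}$ for $k\le b$. Summing, and using \eqref{eq:N},
\[\sum_{k\le E-2}h_k\ge\binom E2+\Bigl\lfloor\frac{(E-2)^2}3\Bigr\rfloor,\qquad\text{while}\qquad N=\binom E2+E+\binom e2.\]
Note that $\lfloor(E-2)^2/3\rfloor-E$ increases with $E$ for $E\ge5$. If $e\ge2$, Proposition \ref{prop:support} gives $|\mathcal I|\ge e+1$ and $E\ge2e+1$. Hence $\nu-N\ge\lfloor(2e-1)^2/3\rfloor-\binom{e+1}2$, which is zero for $e=2$ and positive for $e\ge3$.

If $e=1$, then $E=c\ge5$, and adding $h_{E-1}\ge1$ settles all cases except $c=5$, $h_4=1$. In that case $M$ is cyclic, so $h_k=h_{4-k}$. Thus $h_1=h_3\ge4$, and $\nu\ge1+4+5+4+1=N$.

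\medskip
From now on $e\ge2$, and $m$ and $e'$ are not both equal to $1$.

\medskip\noindent\emph{Step 2: Case (A) of Proposition \ref{prop:dichotomy}.}
We compare $h_k$ with $k+1$ for $k\le E-1$. In the range $k\le b$, the total excess is at least
\[\binom{b+1}2-\varepsilon\ \ge\ \binom{e+F}2+(e_1-1)(e+F)-\varepsilon.\]
The remaining degrees are $k=E-1-u$ with $0\le u\le e'-e_1$. By Proposition \ref{prop:first}(a),
\[k+1-h_k\ \le\ \max\{0,\,e'+1-m-u\}+\sum_{l\in\Lambda_u,\ l\le c-2}e_l.\]
Each $l$ belongs to $\Lambda_u$ for at most $e_l$ values of $u\ge0$. So the total deficit is at most $\binom{e'-m+2}2+\sum_{l\le c-2}e_l^2$, where the binomial coefficient is read as $0$ if $m>e'$. Together with Proposition \ref{prop:first}(c) and \eqref{eq:N}, this yields
\begin{equation}\label{eq:A}
\nu-N\ \ge\ (e_1-1)(e+F)+\Phi+\Psi-\varepsilon,
\end{equation}
where
\[\Phi=\sum_{l\le c-2}e_l(e-e_l)+\sum_{i<l\le c-2}e_ie_l\ \ge0,\qquad \Psi=\binom m2-\binom{e'}2-\binom{e'-m+2}2.\]

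Suppose first that $m<e'$. Then $\mathcal I\subset\{1,\dots,c-2\}$. The $e_i$ with $i\in\mathcal I$ are at most $m$, and by Proposition \ref{prop:support} their sum is at least $e+1$. Hence $\Phi\ge(e+1)\delta+\frac12(e+1)(\delta+1)$. Replacing $e'$ by $e$ shows that $\Psi\ge-(e+1)\delta-1$. Since $\delta\ge1$, we get $\nu-N\ge e-2$, as required.

Now suppose $m\ge e'$. Then $\Psi=-1$ if $m=e'$, and $\Psi\ge m-1$ if $m>e'$. Inequality \eqref{eq:A} gives the following.
\begin{compactitem}
\item If $e_1\ge2$, then $\nu-N\ge e+F-3$. This is positive for $c\ge3$, and nonnegative for $c=2$ unless the vector is $(2,2)$.
\item If $e_1=1$ and $c\ge4$, then $\Phi\ge(e-1)+e_2(e-e_2+1)\ge2e-1$. So $\nu-N\ge2e-4$.
\item If the vector is $(1,e',e)$ with $e'<e$, then $m=e$ by Proposition \ref{prop:support}. So $\Phi$ and $\Psi$ are at least $e-1$, and $\nu-N\ge2e-4$.
\end{compactitem}
It remains to treat $(2,2)$ and $(1,e,e)$.

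For $(2,2)$ we have $N=12$, $b=2$, $h_1,h_2,h_3\ge3$ and $h_4\ge1$. We must exclude $h=(1,3,3,3,1)$. In that case $z_1=0$ by (A) and $z_2=0$ by Lemma \ref{lem:second}(a). So $x$ and $x^2$ map $A_1$ bijectively onto $A_2$ and $A_3$. The endomorphisms $x^{-1}\ell$ of $A_1$ then commute. A common eigenvector $g$ has $\dim gA_1=1$, contrary to Proposition \ref{prop:first}(b).

For $(1,e,e)$ we have $b=e$, and \eqref{eq:A} reads $\nu-N\ge e-2-\varepsilon$. In deriving this we used $h_k\ge k+1$ for $e<k\le2e-1$. We may assume $\varepsilon>0$. Then $h$ is non-increasing from degree $e$ on, so $h_k\ge h_{2e-1}\ge2e$ for $e\le k\le2e-1$. Thus we can take $\varepsilon=1$. If $e\ge3$, then $h_{e+1}\ge2e$ improves the estimate by at least $1$, and $\nu>N$.

If $e=2$, then $N=17$, and the only Hilbert function left to exclude is $(1,3,4,4,3,1)$. By Lemma \ref{lem:second}(a), $J_{\le2}$ then defines a complete intersection $Z$ of two plane conics, and $J_3=(I_Z)_3$. So all $f_i$ vanish on $Z$, that is, $Z\subset Y$. Choose a subscheme $Z'\subset Z$ of length $3$ and a quadric $g$ containing $Z'$ but not $Z$. Then $g$ is nonzero in $A_2$ and is annihilated by $I_p$ for some $p\in Z$. This contradicts Corollary \ref{cor:nopoint}.

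\medskip\noindent\emph{Step 3: Case (B) of Proposition \ref{prop:dichotomy}.}
For $0\le r\le E-1$ put
\[\Theta(r)=\sum_{k=0}^{E-1}\min\{2k+1,\ r+1+2(E-1-k)\}.\]
For $D\ge0$ we have $\sum_{u\ge0}\max\{0,D-4u\}\le(D+2)^2/8$. Taking $D=2E-2-r$ gives $\Theta(r)\ge E^2-(2E-r)^2/8$. By \eqref{eq:N},
\begin{equation}\label{eq:theta}
2(\Theta(r)-N)\ \ge\ Er-\frac{r^2}4-\sum_ie_i^2.
\end{equation}
If $h_{E-1}\ge r+1$, then (B) shows that each $h_k$ with $k\le E-1$ is at least the corresponding term of $\Theta(r)$, except that $h_{k_0}$ may fall short by $1$. Hence
\begin{equation}\label{eq:B}
2(\nu-N)\ \ge\ Er-\frac{r^2}4-\sum_ie_i^2+m(m-1)-2.
\end{equation}
We always have $\sum e_i^2\le eE$. If $m<e$, Proposition \ref{prop:support} gives $E\ge2e+1$ and the better bound $\sum e_i^2\le eE-(e+1)\delta$. We choose $r$ according to Proposition \ref{prop:first}(a).
\begin{compactitem}
\item If $m=e$ and $E\ge2e-1$, take $r=2e-2$. Then \eqref{eq:B} gives $2(\nu-N)\ge E(e-2)+e-3$. This is positive for $e\ge3$. It equals $-1$ for $e=2$, which suffices because $\nu-N$ is an integer.
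\item If $m=e$ and $E\le2e-2$, take $r=E-1$. Here $1\le E-e\le E/2-1$ and $\sum e_i^2\le e^2+(E-e)^2$. So $E\ge4$, and \eqref{eq:B} gives $2(\nu-N)\ge(2E^2-17)/4>0$.
\item If $2\le m<e$, take $r=e+m-2$. Then \eqref{eq:B} gives
\[2(\nu-N)\ge E(m-2)+m-3+2\delta+\tfrac34\delta^2>0.\]
\item If $m=1$, then $e'\ge2$, so $b\le E-3$ and $E\ge2e+3$. At least $e+1$ of the equations are quadrics, so $h_{E-2}\ge2e+1$. Starting from this degree, (B) gives $\sum_{k\le E-2}h_k\ge\Theta(2e-2)-(2e-1)-1$. Adding $|\mathcal I|\ge e+1$ and using \eqref{eq:theta}, we obtain $2(\nu-N)\ge E(e-2)$.\qedhere
\end{compactitem}
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:main}
Let $X=V(f_1,\dots,f_c)\subset\PP^{c+3}$ be a non-factorial nodal complete intersection threefold of degrees $2\le d_1\le\dots\le d_c$, such that $V(f_1,\dots,f_{c-1})$ has isolated singularities.
\begin{compactenum}[\rm(i)]
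\item If $d_c=2$ and $c\le4$, then $\nu(X)\ge2^{c-1}$.
\item Otherwise $\nu(X)\ge N$. In particular, Conjecture \ref{conj} is true.
\item If $\nu(X)=N$, $c\ge3$ and $d_c\ge4$, then $X$ contains a plane.
\end{compactenum}
\end{theorem}

\begin{proof}
The case $c=1$ is Cheltsov's theorem \cite{Ch}. For $c\ge2$, items (ii) and (iii) follow from Lemma \ref{lem:1e} and Propositions \ref{prop:planar} and \ref{prop:nonplanar}. For (i), Proposition \ref{prop:first} bounds $h$ from below by $(1,1)$, $(1,2,1)$ and $(1,2,3,1)$ for $c=2,3,4$ respectively. If $c=4$, then either $h_1\ge3$ and $\nu(X)\ge8$, or Proposition \ref{prop:planar} gives $\nu(X)\ge10$.
\end{proof}

\begin{corollary}\label{cor:equal}
Let $X$ be any nodal complete intersection threefold cut out by $c$ forms of the same degree $d\ge2$, where $d\ge3$ or $c\ge5$. If $X$ has fewer than $\binom{c+1}2(d-1)^2$ nodes, then it is factorial.
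\end{corollary}

\begin{proof}
Choose a general basis $f_1,\dots,f_c$ of the span of the equations. The fourfold $V(f_1,\dots,f_{c-1})$ is smooth outside $X$ by Bertini's theorem, and it is smooth at the smooth points of $X$. So Theorem \ref{thm:main} applies.
\end{proof}

\section{Examples and limits of the statement}\label{sec:ex}

The following constructions are standard, cf.\ \cite{CR,Kl2}. Each threefold contains a surface of degree smaller than its own, so it is not factorial.

\begin{example}\label{ex:plane}
Let $f_i=\sum_{j=0}^cx_jg_{ij}$, where the $g_{ij}$ are general forms of degree $d_i-1$. Then $X$ contains the plane $x_0=\dots=x_c=0$, and $V(f_1,\dots,f_{c-1})$ is smooth. The nodes are the points of the plane where the $c\times(c+1)$ matrix $(g_{ij})$ drops rank. The resolution in the proof of Proposition \ref{prop:planar} shows that there are $N$ of them. So Theorem \ref{thm:main}(ii) is sharp for every multidegree.
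\end{example}

\begin{example}\label{ex:quadrics}
Let $f_c=x_0x_1-x_2x_3$, and let $f_1,\dots,f_{c-1}$ be general quadrics. They meet the vertex of $V(f_c)$ in $2^{c-1}$ points, which are the nodes of $X$. So Theorem \ref{thm:main}(i) is sharp too. The inequality $2^{c-1}<\binom{c+1}2$ holds exactly for $c=2,3,4$, which accounts for the exceptions.
\end{example}

\begin{example}\label{ex:induced}
In $\PP^5$, let $f_1=x_0x_1-x_2x_3$ and let $f_2$ be general of degree $d\ge3$. Then $X$ has $d$ nodes, whereas $N=d^2-d+1$. Here $V(f_1)$ is singular along a line, and the relation among the nodes has $\mathcal I=\{1\}$. So the conclusions of both Proposition \ref{prop:support} and Theorem \ref{thm:main} fail without the assumption on the fourfold.
\end{example}

\begin{example}\label{ex:cubics}
In $\PP^5$, let $f_1$ be a general cubic and let $f_2=x_0q_0+x_1q_1$, where $q_0,q_1$ are general quadrics. The nodes are the $12=N$ solutions of $x_0=x_1=q_0=q_1=f_1=0$. A general cubic fourfold contains no plane, so neither does $X$. The algebra $A$ has Hilbert function $(1,3,4,3,1)$, an instance of case (A) of Proposition \ref{prop:dichotomy} with $\varepsilon=1$.
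\end{example}

\end{document}
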